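\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Unirationality for hyperelliptic curves with torsion points]{All Genus Unirationality for Hyperelliptic Curves with a 5-Torsion Point or Two 3-Torsion Points}
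\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyperelliptic curves with a point of order 3 on the Jacobian are parametrized by binary cubic forms, so their moduli space is unirational in every genus. We treat the next two odd level structures. For every $g\geq 2$, the moduli space of genus $g$ hyperelliptic curves with a point of order 5 is unirational over $\bQ$, and every component of the moduli space of those with two independent points of order 3 is unirational over $\bC$. In particular, the curves over $\bQ$ whose Jacobian has a rational point of order 5 are Zariski dense in the hyperelliptic locus of every genus.
\end{abstract}

\keywords{Hyperelliptic curves, Hurwitz spaces, unirationality, spinor variety, triality}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\cH_g[n]$ be the moduli space of pairs $(C,L)$, where $C$ is a hyperelliptic curve of genus $g$ and $L$ is a line bundle of exact order $n$ on $C$. Let $\cH_g[3,3]$ be the moduli space of hyperelliptic curves with two independent line bundles of order 3. For odd $n$, the first is the Hurwitz space of covers of $\bP^1$ with group $\bZ/n\rtimes\bZ/2$ and $2g+2$ branch points of order 2. The second is the corresponding space for $(\bZ/3)^2\rtimes\bZ/2$. Their points over finite fields give the Cohen-Lenstra moments of quadratic function fields, and Ellenberg-Venkatesh-Westerland \cite{EVW} studied their topology for this reason.

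It is a basic problem to decide when the general member of such a space can be written down in terms of free parameters, that is, when the space is unirational. For $\cH_g[3]$ this is classical: the space parametrizes triple covers of $\bP^1$, which are given by binary cubic forms \cite{Mi}. Simply branched covers of degree at most 5 form unirational families as well \cite{ArCo}. That theorem does not apply to $\cH_g[5]$, whose quintic covers have ramification $(2,2,1)$ at every branch point.

In genus 2, the Horrocks-Mumford bundle \cite{HM} gives a parametrization of $\cH_2[5]$, and the Burkhardt quartic gives one of $\cH_2[3,3]$; see also \cite{BFT}. In large genus, the usual constructions of torsion, such as those of \cite{Fl}, use divisors supported at a few points and produce only special curves. To our knowledge, it has not been known whether $\cH_g[5]$ and $\cH_g[3,3]$ remain unirational, or even uniruled, as $g$ grows.

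\subsection{Statement of the main result and outline of the proof}
We show that they do.

\medskip

\paragraph{\bf Theorem \ref{thm:main}}
{\it Let $g\geq 2$. Then $\cH_g[5]$ is unirational over $\bQ$, and every irreducible component of $\cH_g[3,3]$ is unirational over $\bC$.}

\medskip

The proof for $\cH_g[5]$ has three steps.
\begin{enumerate}
\item[1.] ({\em The spinor sixfold}) For $L$ of order 5, the squaring maps from $L$ to $L^2$ and from $L^2$ to $L^{-1}$ together form a pure spinor. Hence $\cH_g[5]$ is dominated by a space of rational curves $x$, of degree $k=(g+1)/2$, on a six-dimensional linear section $X$ of the spinor variety. For even $g$ we use sections of an $X$-bundle.
\item[2.] ({\em Two fibrations}) We add an isotropic vector $u$, of degree $m$, which annihilates $x$. For fixed $x$, the vector $u$ moves in a projective space. For fixed $u$, the curve $x$ is a section of a quadric surface bundle and moves in a linear system on a ruled surface.
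\item[3.] ({\em Recursion}) We use the two fibrations in turn to raise $m$ and $k$. The process repeats with period $(m,k)\mapsto(m+2,k+5)$. The only step which is not linear is the choice of a point on a quintic del Pezzo surface, and such a surface is rational over any field.
\end{enumerate}

For $\cH_g[3,3]$ we realize $(\bZ/3)^2\rtimes\bZ/2$ as the fixed group of an action of the tetrahedral group on $\Spin_8$. This turns a cover into an equivariant $\Spin_8$-bundle on $\bP^1\times\bP^1$, which we parametrize by reduction to a Borel subgroup.

\subsection{Remarks on related constructions}
Linear sections of the spinor variety were studied by Mukai \cite{Mu} and Kuznetsov \cite{Ku}, and in codimension four by Liu-Manivel \cite{LiM}; we claim no novelty for the variety $X$ itself. The passage from binary quadratic forms to line bundles is Gauss composition, in the form of \cite{Wo}. We take the description of sections of quadric surface bundles from Hassett-Tschinkel \cite{HT}. Polyhedral subgroups with finite centralizer appear in Lusztig \cite{Lu}. Our use of Borel reductions follows Drinfeld-Simpson \cite{DS} and the description of bundles on ruled surfaces by extensions \cite{Br}. We do not decide rationality, and we make no claim about other level structures.

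\subsection{Overview of the paper}
Section \ref{sec:X} describes $X$ with its lines and quadric surfaces. Section \ref{sec:torsion} relates curves on $X$ to 5-torsion. Section \ref{sec:quadric} sets up the two fibrations, and Section \ref{sec:recursion} carries out the recursion (Theorem \ref{thm:recursion}). Section \ref{sec:triality} treats two 3-torsion points (Theorem \ref{thm:three}) and finishes the proof of Theorem \ref{thm:main}. A vector bundle on $\bP^1$ is called {\em balanced} if the degrees of its summands differ by at most 1.

\section{The spinor sixfold}\label{sec:X}

\subsection{Pure spinors}
Let $V$ be a split quadratic space of dimension 10 over $\bQ$, with quadric $Q\subset\bP(V)$. Let $S$ be a half-spin representation and $\bS\subset\bP(S)$ the variety of pure spinors. We use the following standard facts \cite{Mu,Ku}.
\begin{enumerate}
\item[(S1)] $\bS$ is smooth and arithmetically Cohen-Macaulay, of dimension 10, index 8 and Picard group $\bZ\cdot\cO(1)$. The annihilators $U_x\subset V$ of the points $x\in\bS$ form a bundle $U$ of rank 5, with $\det U=\cO(-2)$ and $T_{\bS}=\Lambda^2U^\vee$. If the line through $x\ne x'$ is not contained in $\bS$, then $\dim U_x\cap U_{x'}=1$.
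\item[(S2)] A hyperplane tangent to $\bS$ is a pure spinor in $S^\vee$.
\item[(S3)] The lines of $\bS$ through $x$ correspond to the decomposable forms $\omega\in\bP(\Lambda^2U_x^\vee)$. On such a line, $U\cong(\ker\omega\otimes\cO)\oplus\cO(-1)^2$.
\item[(S4)] For $u\in Q$, the kernel $S_u$ of Clifford multiplication by $u$ has dimension 8. It carries a nondegenerate quadratic form with values in the line $u$, whose quadric is $\bS\cap\bP(S_u)$. The spinors killed by an isotropic plane form a $\bP^3\subset\bS$.
\end{enumerate}

\subsection{The open orbit}
Let $E_1,E_2$ be symplectic planes and $H=\SL(E_1)\times\SL(E_2)$. Put $P=E_1\otimes E_2$ and $V=\Lambda^2P\oplus P$. Under $\Spin_6\times\Spin_4$ we have $S=(P\otimes E_1)\oplus(P^\vee\otimes E_2)$. Under $H$, therefore, $S=W\oplus E_1\oplus E_2$, where
$$
W=\operatorname{Hom}(\Sym^2E_1,E_2)\oplus\operatorname{Hom}(\Sym^2E_2,E_1).
$$
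Let $K\cong E_1\oplus E_2$ be the annihilator of $W$ in $S^\vee$, and define
$$
X=\bS\cap\bP(W).
$$

\begin{lemma}\label{smooth}
$K$ contains no pure spinor, and $X$ is a smooth connected sixfold of index 4 with Picard group $\bZ\cdot\cO(1)$.
\end{lemma}
\begin{proof}
The pure spinors form a closed $H$-stable subset of $\bP(K)$. If it were nonempty, it would contain the highest weight vector of $E_1$ or $E_2$. Such a vector lies in one of the two $4\times2$ summands of $S^\vee$ and is a tensor of rank 2. The pure spinors in these summands are the tensors of rank 1. This proves the first claim. By (S2) the intersection $X$ is transversal, and the rest follows by adjunction and the Lefschetz theorem.
\end{proof}

We write a point of $W$ as a pair $(A,B)$ of quadratic maps. Let $D$ be the resultant of the two components of $A$, an invariant quartic on $W$. The Jacobian $J_A$ is a quadratic form on $E_1$, with discriminant a nonzero constant times $D$. Let $\zeta$ be a primitive fifth root of unity and
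$$
r=\big(\operatorname{diag}(\zeta,\zeta^{-1}),\operatorname{diag}(\zeta^2,\zeta^{-2})\big)\in H.
$$
The fixed space $S^r$ lies in $W$ and consists of the pairs
\begin{equation}\label{eqn:normal}
A(\xi_+,\xi_-)=(a\xi_+^2,\ a'\xi_-^2),\qquad B(\eta_+,\eta_-)=(b\eta_-^2,\ b'\eta_+^2).
\end{equation}

\begin{lemma}\label{orbit}
There is $c_0\in\bQ^\times$ such that \eqref{eqn:normal} lies on $X$ if and only if $aa'=c_0bb'$. For such a point $x$ with $aa'\neq0$, the orbit $X^\circ=Hx$ is open. Its complement is the divisor $D=0$, which is reduced and irreducible. The subgroup fixing $x$ and a root of $J_A$ is $\langle r\rangle\times\langle(-1,-1)\rangle$.
\end{lemma}
\begin{proof}
Each eigenspace $V_i$, $i\in\bZ/5$, of $r$ has dimension 2. Decompose $S$ according to $V=V_0\oplus(V_1\oplus V_4)\oplus(V_2\oplus V_3)$. For each four-dimensional summand, $r$ is trivial on one half-spin representation. On the other it has weights $\pm1$ and $\pm2$, respectively. So $S^r$ is a tensor product of two planes, and its pure spinors are the decomposable tensors. They form a smooth quadric which is stable under the diagonal torus, and its equation must be $aa'=c_0bb'$.

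An element fixing $x$ and a root of $J_A$ fixes both roots and their images under $A$. It is therefore diagonal, with entries $t_1^{\pm1},t_2^{\pm1}$. The remaining condition is $t_2t_1^{-2}=t_1t_2^2=\pm1$, which gives the stated group. Hence $X^\circ$ is open and affine, and its complement is a union of invariant divisors. Each of these is cut out by an invariant polynomial on $W$. Two invariants of equal degree are proportional on $X$, so there is just one such prime divisor, and its degree divides 4. Since $W$ is a sum of two non-isomorphic irreducible symplectic representations, it has no invariant of degree 1 or 2.
\end{proof}

\subsection{Lines}\label{sec:lines}
Let $x\in X^\circ$. We regard $K$ as the conormal space of $X$ in $\Lambda^2U_x$. Every line of $X$ through $x$ is free, because it meets the open orbit. So the scheme of these lines,
$$
\Sigma_x=\operatorname{Gr}(2,U_x^\vee)\cap\bP(T_xX),
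$$
is a smooth surface. It is a quintic del Pezzo surface spanning $\bP(T_xX)$. Such a surface is rational over any field of definition (Enriques, Swinnerton-Dyer \cite{SD}). It is also classical that $\bP(K)$ then contains exactly five decomposable bivectors, permuted faithfully by $\Aut(\Sigma_x)=S_5$; see \cite{CKS}. We call the corresponding five planes in $U_x$ {\em special}.

\begin{lemma}\label{lines}
Fix a nonzero vector, a non-special plane and a three-dimensional subspace of $U_x$. For general $\omega\in\Sigma_x$, the vector is not in $\ker\omega$, and $\omega$ is nonzero on both subspaces. At the point \eqref{eqn:normal}, $r$ permutes the special planes transitively.
\end{lemma}
\begin{proof}
A bivector killed by all $\omega\in\Sigma_x$ lies in $K$. If the first claim failed, $K$ would contain a non-special decomposable bivector or infinitely many decomposable ones. For the second claim, $r$ acts nontrivially on $\bP(T_xX)=\bP(\operatorname{Lie}H)$, so it gives an element of order 5 of $S_5$.
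\end{proof}

\subsection{Quadric surfaces}
Let $Y=\{(u,x)\in Q\times X: u\subset U_x\}$, a $\bP^4$-bundle over $X$. Its fiber over $u\in Q$ is the quadric $X\cap\bP(S_u)$. Pull back the dual of the form (S4) along $K\to S_u^\vee$, and let $\delta(u)$ be the determinant. It is an invariant quartic in $u$. Where $K\to S_u^\vee$ is injective, $\delta$ is the discriminant of the four-dimensional space $S_u\cap W$, up to a unit. Elsewhere $\delta$ vanishes to order at least 2.

\begin{lemma}\label{reduced}
The equation $\delta=0$ defines a reduced divisor on $Y$, and on $\bP(U_x)$ for every $x\in X^\circ$.
\end{lemma}
\begin{proof}
All fibers of $Y\to Q$ are connected of dimension at least 2, and $Y$ is smooth of dimension 10. So the general fiber is a smooth quadric surface and $\delta\neq0$. The Picard group of $Y$ is generated by the hyperplane classes of $X$ and $Q$. Hence a prime divisor which does not dominate $Q$ is the full pullback of a divisor on $Q$. It is thus enough to show that $\delta$ is reduced on $Q$.

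Over a general curve in $Q$ we have a quadric surface bundle with smooth total space. A fiber of corank at least 2, or a multiple zero of the discriminant, would give a singular point. The statement on $\bP(U_x)$ follows for general $x$, and then for all $x\in X^\circ$ by homogeneity.
\end{proof}

\section{Rational curves and 5-torsion}\label{sec:torsion}

\subsection{Sections}
Let $k\in\frac12\bZ$. We regard $E_1,E_2$ as bundles on $\bP^1$. They are trivial if $k\in\bZ$ and equal to $\cO(\frac12)\oplus\cO(-\frac12)$ otherwise. The element $(-1,-1)$ acts trivially on $V$ and by $-1$ on $S$. So $V$, $S(k)$ and $W(k)$ are ordinary vector bundles, and we obtain a Zariski locally trivial $X$-bundle over $\bP^1$.

A {\em section of degree $k$} is a line subbundle $x:\cO(-k)\subset W$ with values in $X$. We write $U$ for $x^*U$, which has degree $-2k$, and $x^*T_X$ for the vertical tangent bundle along $x$.

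\begin{lemma}\label{deform}
If $x$ meets $X^\circ$, then $H^1(x^*T_X)=0$. Let $x$ be general in a component $\cM$ of the space of such sections. Then $D(x)$ is a squarefree form of degree $4k$ whose zeros are $4k$ general points, and $\delta$ defines a reduced divisor on $\bP(U)$.
\end{lemma}
\begin{proof}
Let $\mathfrak h=\mathfrak{sl}(E_1)\oplus\mathfrak{sl}(E_2)$, a bundle with summands of degree at least $-1$. The action gives an injection $\mathfrak h\to x^*T_X$ with torsion cokernel. Hence $H^1(x^*T_X)=0$, and
\begin{equation}\label{eqn:onto}
H^0(x^*T_X)\longrightarrow H^0(x^*T_X/\mathfrak h)
\end{equation}
is onto. In a local trivialization, the map $H\times\cM\to X$, $(h,x)\mapsto h\,x(t)$, is therefore smooth for every $t$. So the invariant reduced divisors of Lemmas \ref{orbit} and \ref{reduced} have reduced pullback under a general $x$. At each zero of $D(x)$, the differential $dD$ is nonzero and kills $\mathfrak h$. By \eqref{eqn:onto} the zeros move independently.
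\end{proof}

\subsection{The hyperelliptic curve}
Let $x=(A,B)$ be general in $\cM$, with $k\geq1$. The equation $J_A=0$ defines a smooth double cover $\pi:C\to\bP^1$ inside $\bP(E_1)$, of genus $g=2k-1$. The bundle $\cO_C(1)$ has degree $2k$. Put
$$
L=\cO_C(1)\otimes\pi^*\cO(-k),\qquad\text{so that}\quad \pi_*L=E_1(-k).
$$

\begin{proposition}\label{dominant}
$L$ has order 5. For $g\geq2$, the map $x\mapsto(C,L)$ from $\cM$ to $\cH_g[5]$ is dominant.
\end{proposition}
\begin{proof}
$L$ is nontrivial, since $E_1(-k)$ has no sections. Define $(C',L')$ from $B$ in the same way. By \eqref{eqn:normal}, the resultant of $B$ is a constant multiple of $D$, the map $A$ identifies $C$ with $C'$, and $B\circ A$ induces the involution $\iota$ of $C$. Thus $A$ gives a nonzero map
\begin{equation}\label{eqn:square}
\cO_C(-2)\otimes\pi^*\cO(-k)\longrightarrow\cO_{C'}(-1),
\end{equation}
which has $4k$ zeros. Where $D=0$, the double root of $J_A$ is the common zero of the components of $A$. So the zero divisor of \eqref{eqn:square} is the ramification divisor, whose class is $\pi^*\cO(2k)$. This gives $L'=L^2$. Likewise $\iota^*L=L'^2$. Since $\iota^*L=L^{-1}$, we get $L^5=\cO$.

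By Lemma \ref{deform}, $C$ is a general hyperelliptic curve. Finally, $\cH_g[5]$ is irreducible, because the hyperelliptic monodromy group modulo an odd prime is the full symplectic group \cite{AC}.
\end{proof}

\begin{lemma}\label{nonspecial}
No rank 2 subbundle of $U$ is a special plane at the general point of $\bP^1$.
\end{lemma}
\begin{proof}
Let $C^\circ$ be $C$ minus its ramification points. Trivialize the $E_i$ away from a branch point. By Lemma \ref{orbit}, $C^\circ$ maps to $H/(\langle r\rangle\times\langle(-1,-1)\rangle)$, so it carries an $\langle r\rangle$-torsor. The bundle $L^2|_{C^\circ}$ is associated to this torsor. By Lemma \ref{lines}, the torsor is the cover by special planes.

A subbundle as in the statement would therefore trivialize $L^2|_{C^\circ}$. A degree zero class supported on the ramification points is killed by 2, so $L^4=\cO$. This contradicts Proposition \ref{dominant}.
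\end{proof}

\section{The two fibrations}\label{sec:quadric}

A {\em pair of type $(m,k)$} is a section $x$ of degree $k$ together with a line subbundle $u:\cO(-m)\subset U$. We put
$$
e=\deg U(m)=5m-2k.
$$
For fixed $x$, the choices of $u$ form an open subset of $\bP H^0(U(m))$. We now fix $u$ and vary $x$.

\subsection{The ruled surface}
Assume that the form $\delta(u)$, of degree $4m$, is nonzero and squarefree. Then $\cW=S_u\cap W$ has rank 4 and degree $-4m$. It defines a quadric surface bundle with smooth total space, so every section avoids the vertices of the singular fibers.

The lines in the fibers form a $\bP^1$-bundle $R_u$ over the double cover $\varpi:C_u\to\bP^1$ branched along $\delta(u)$. (For $m=0$ this cover is disconnected.) Taking the lines through $x$ identifies sections $x$ of the quadric bundle with sections $\sigma$ of $R_u\to C_u$; see \cite{HT}. Let $\cV$ be the direct image of $\cO_{R_u}(\sigma)$ on $C_u$, and let
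$$
\cP=\varpi_*\cV,\qquad F=\cW/x.
$$

\begin{lemma}\label{sequence}
The equation $s$ of $\sigma$ gives an exact sequence
\begin{equation}\label{eqn:P}
0\to\cO\xrightarrow{\ s\ }\cP\to F^\vee(k-3m)\to0.
\end{equation}
In particular, $\cP$ has rank 4 and degree $-e$.
\end{lemma}
\begin{proof}
Pairing with $x$ gives a surjection $F\to\cO(k-m)$. Let $F_0$ be its kernel. The two lines through $x$ embed $C_u$ in $\bP(F_0)$. Let $I\subset\varpi^*F_0$ be the tautological line, so that $\varpi_*I^{-1}=F_0^\vee$.

A plane containing a line of the quadric cuts out a residual line. This identifies $R_u$ with $\bP(\varpi^*F/I)$, up to the involution of $C_u$. The section $\sigma$ corresponds to the tangent plane $\varpi^*F_0/I$. Hence
$$
\cP=\varpi_*\ker(\varpi^*F^\vee\to I^{-1})(k-m)=\ker\big(F^\vee\oplus F^\vee(-2m)\to F_0^\vee\big)(k-m).
$$
The first summand maps onto $F_0^\vee$ with kernel $\cO(m-k)$. This gives \eqref{eqn:P}. The degree follows from $\deg F=k-4m$.
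\end{proof}

This construction is fiberwise. For a general point $t_0$, the fiber of \eqref{eqn:P} at $t_0$ depends only on $u(t_0)$ and $s(t_0)$.

\subsection{Good components}

\begin{definition}
Let $-4\leq e\leq2$. A geometrically irreducible component $\cY$ of the space of pairs of type $(m,k)$ is {\em good} if it is defined and unirational over $\bQ$, and its general member has the following properties:
\begin{enumerate}
\item $x$ meets $X^\circ$, and $\delta(u)$ is nonzero and squarefree;
\item $U$ and $\cP$ are balanced.
\end{enumerate}
\end{definition}

For a good component we have $H^1(U(m))=0$. So $\cY$ is birational to a projective bundle over a component $\cM$ of the space of sections, and $\cM$ is unirational over $\bQ$.

We also have $H^1(R_u,\cO(\sigma))=H^1(\cP)=0$ and $H^2(R_u,\cO)=0$. So the relative Hilbert scheme of the surfaces $R_u$ is smooth at $\sigma$ over their relative Picard scheme, which is smooth over the space of all $u$. Hence $\cY$ dominates a component of this relative Picard scheme.

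We will check balancedness with the following lemma.

\begin{lemma}\label{glue}
Consider a vector bundle on a family of curves with general fiber $\bP^1$ and special fiber two rational curves $Z_1,Z_2$ meeting in a node. Suppose that it has summands $\cO,\cO(1)$ on $Z_1$ and summands $\cO,\cO(-1)$ on $Z_2$. Suppose also that, at the node, the positive part on $Z_1$ meets the trivial part on $Z_2$ only in zero. Then on the general fiber all summands are $\cO$ or $\cO(-1)$.
\end{lemma}
\begin{proof}
On the special fiber, $H^1$ vanishes. After twisting down by a smooth point of $Z_1$, $H^0$ vanishes. Apply semicontinuity.
\end{proof}

\section{The recursion}\label{sec:recursion}

\subsection{Raising the degree of $x$}

\begin{proposition}\label{raise-k}
Let $\cY$ be good of type $(m,k)$, with $k\geq0$. If $e\in\{0,1,2\}$, there is a good component of type $(m,k+2)$. If $e\in\{1,2\}$ and $k\geq1$, there is one of type $(m,k+1)$.
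\end{proposition}
\begin{proof}
Here $U(m)=\cO(1)^e\oplus\cO^{5-e}$. We add to $\sigma$ the fibers of $R_u$ over a divisor $\mathfrak d$ on $C_u$. In the first case $\mathfrak d=\varpi^{-1}(t_0)$ for a general point $t_0$. In the second case $\mathfrak d$ is a general point $p$, with image $t_0$.

\smallskip\noindent
1. {\it Parameters.} In the first case, the triples $(u,x,\mathfrak d)$ are parametrized by $\cY\times\bP^1$. In the second case, $p$ is a line through $x(t_0)$ on the quadric of $u(t_0)$. So a triple consists of
$$
(x,t_0)\in\cM\times\bP^1,\qquad \omega\in\Sigma_{x(t_0)},\qquad u\in\bP H^0(U(m))\ \text{ with }\ u(t_0)\subset\ker\omega.
$$
The del Pezzo surface is rational over the function field of $\cM\times\bP^1$. The conditions on $u$ are linear and independent, since $U(m)$ is globally generated. In both cases the triples form a variety which is unirational over $\bQ$.

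\smallskip\noindent
2. {\it The linear system.} Let $\cP'$ be the direct image of $\cO(\sigma+\mathfrak d)$ on $\bP^1$. In the first case $\cP'=\cP(1)$.

In the second case $m\geq1$, so $C_u$ is connected. The bundle $\cV$ has $4-e\geq2$ independent sections, and one of them vanishes nowhere. They therefore generate $\cV$ at a general point. For the conjugate $\bar p$ of $p$ we get $H^1(\cP'(-1))=H^1(\cV(-\bar p))=0$. Moreover $\deg\cP'=2-e\leq1$.

In both cases $\cP'$ is balanced and globally generated. So $|\sigma+\mathfrak d|$ is base point free, and its general member is a section of $R_u\to C_u$. The classes $\sigma+\mathfrak d$ dominate a component of the relative Picard scheme, and $H^1(\cP')=0$. Hence these linear systems sweep out a whole component $\cY'$ of the space of pairs. It is unirational over $\bQ$ by Step 1. By Lemma \ref{sequence} its type is $(m,k+\deg\mathfrak d)$. The vector $u$ is unchanged, and the new sections meet $X^\circ$ by specialization.

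\smallskip\noindent
3. {\it The bundle $U$.} Along a general pencil through $\sigma+\mathfrak d$, the new section degenerates to the union of $x$ and a curve $Z$ in the quadric over $t_0$.

In the first case $Z$ is a smooth conic. The bundle $U|_Z$ has degree $-4$ and lies in a trivial bundle. By (S1) its only constant subbundle is $u(t_0)$. So $U|_Z=\cO\oplus\cO(-1)^4$, and the general vector $u(t_0)$ is not in $\cO(1)^e$.

In the second case $Z$ is a general line $\omega$ through $x(t_0)$. Its trivial part $\ker\omega$ meets $\cO(1)^e$ only in zero, by Lemmas \ref{lines} and \ref{nonspecial}.

In both cases Lemma \ref{glue} shows that $U$ is balanced on the general member of $\cY'$.
\end{proof}

\subsection{Raising the degree of $u$}

\begin{proposition}\label{raise-m}
If $\cY$ is good of type $(m,k)$ and $e\in\{-4,-3\}$, there is a good component of type $(m+1,k)$.
\end{proposition}
\begin{proof}
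The bundle $U(m+1)$ is globally generated. The spaces $\bP H^0(U(m+1))$ over $\cM$ give a component $\cY'$ which is unirational over $\bQ$. Its general member has squarefree $\delta$, by Lemma \ref{deform} and Bertini's theorem. It remains to show that its bundle $\cP$ is balanced.

Take $(u,x)\in\cY$, a point $t_0$, and $u'\in H^0(U(m+1))$, all general. As $\epsilon\to0$, the curve $(t-t_0)u+\epsilon u'$ degenerates to the union of $u$ and a general line $Z\subset\bP(U_{x(t_0)})$ through $u(t_0)$. By Lemma \ref{reduced}, $\delta$ is squarefree on $Z$, so $F|_Z$ is a bundle of degree $-4$.

A section of $F|_Z$ would be a constant vector of $W/x(t_0)$ killed by all of $Z$. By (S4) it would give a line $\omega$ through $x(t_0)$ with $Z\subset\bP(\ker\omega)$. Only two lines through $x(t_0)$ lie on the quadric of $u(t_0)$, so this does not happen for general $Z$. Therefore
$$
F^\vee|_Z(-2)=\cO\oplus\cO(-1)^2.
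$$
Let $\Lambda\subset F^\vee_{t_0}$ be the fiber of the trivial summand.

On the other component we use \eqref{eqn:P}, in which $s$ is a general section of $\cP$. If $e=-3$, then $\cP=\cO(1)^3\oplus\cO$ and $F^\vee(k-3m-1)=\cO^3$. If $e=-4$, then $\cP=\cO(1)^4$ and $F^\vee(k-3m-1)=\cO(1)\oplus\cO^2$. In the latter case, the fiber of $\cO(1)$ at $t_0$ is spanned by the derivative of $s$. This derivative can be chosen freely with $s(t_0)$ fixed, so in general it is not in $\Lambda$.

By Lemma \ref{glue}, the bundle $F^\vee(k-3m-3)$ has summands $\cO$ and $\cO(-1)$ on the general member of $\cY'$. By \eqref{eqn:P}, so does $\cP$.
\end{proof}

\subsection{The initial cases}
The variety $Y$ is a good component of type $(0,0)$: it is unirational over $\bQ$ by Lemma \ref{orbit}, and $U$ and $\cP$ are trivial. For half-integral $k$ we start at type $(1,\frac32)$.

\begin{lemma}\label{genus-two}
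The sections of degree $\frac32$ which meet $X^\circ$ form a single component $\cM$, and it is unirational over $\bQ$.
\end{lemma}
\begin{proof}
Let $C$ be a general curve $y^2=\Phi$ of genus 2, and let $L$ have order 5. Write $L\otimes\omega_C=\cO(P_1+P_2)$, and let $f$ be a quadratic form vanishing at the images of $P_1,P_2$. Then $5(P_1+P_2)$ is the divisor of $h+cy$, for binary forms $h$ and $c$ of degrees 5 and 2. After scaling,
$$
h^2-c^2\Phi=f^5.
$$
If $c$ and $f$ had a common zero, then $h+cy$ would vanish on a fiber, so one of the $P_i$ would be a ramification point. Then $C$ would have an affine equation $y^2=t^5+(\text{quadratic})^2$, and such curves have only two moduli.

So $c$ and $f$ are coprime, and $f$ is a square modulo $c$. Thus $f=\ell^2+\lambda c$, where $\lambda$ is a scalar and $\ell$ is the linear form congruent to $h/f^2$. Given $(c,\ell,\lambda)$, the condition on $h$ is $h\equiv f^2\sqrt f\pmod{c^2}$, where $\sqrt f$ lifts $\ell$. This condition is affine linear. So the general pair $(\Phi,L)$ occurs in a family over a $\bQ$-rational variety.

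By Proposition \ref{dominant} and Lemma \ref{deform}, every component of sections dominates the space of such pairs. We describe the fibers. Choose isomorphisms $E_i(-\frac32)\cong\pi_*L^i$, and take for $A,B$ nonzero multiples of the multiplication maps
$$
\Sym^2\pi_*L\to\pi_*L^2,\qquad \Sym^2\pi_*L^2\to\pi_*\iota^*L=\pi_*L.
$$
These have the form \eqref{eqn:normal} at a general point. Every section over $(C,L)$ arises in this way, since \eqref{eqn:square} and its analogue determine $A$ and $B$ up to scalars.

The pairs $(A,B)$ so obtained form an orbit of the split solvable group $\Aut E_1\times\Aut E_2\times\mathbb G_m^2$, with a point over the field of definition of $(C,L)$. The ratio $aa'/bb'$ does not depend on $t$, because both resultants are multiples of $\Phi$. An element $(g_1,g_2,\alpha,\beta)$ multiplies this ratio by $(\det g_2/\det g_1)^3(\alpha/\beta)^2$. This is a primitive character. So the locus $aa'=c_0bb'$ in the orbit is irreducible and unirational over the same field.
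\end{proof}

\begin{proposition}\label{initial}
There is a good component of type $(1,\frac32)$.
\end{proposition}
\begin{proof}
We now use subscripts for the degrees of summands. We have $V=V_1\oplus V_0\oplus V_{-1}$, with ranks $3,4,3$. The summands $W_{3/2}$ and $W_{1/2}$ have ranks 2 and 4.

\smallskip\noindent
1. {\it The bundle $U$.} Let $d$ be a squarefree binary quadratic form, and put
$$
A(p,q)=(p^2+dq^2,\ 2pq),\qquad B(p,q)=c_0^{-1/2}(p^2+dq^2,\ -2pq).
$$
In coordinates proportional to $p\pm q\sqrt d$ this has the form \eqref{eqn:normal}, with $aa'=c_0bb'$. So it is a section $x_0=x_-+d\,x_+$ of degree $\frac12$ which meets $X^\circ$, where $x_-\in W_{-1/2}$ and $x_+\in W_{3/2}$.

The points $x_\pm$ span a line of $X$. The weights of $U_{x_+}$ sum to 3, so they are $1,1,1,0,0$. Those of $U_{x_-}$ sum to $-1$, and they are obtained by changing two signs. Hence $U_{x_+}\cap U_{x_-}$ has weights $1,0,0$, and
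$$
x_0^*U=\cO(1)\oplus\cO^2\oplus\cO(-1)^2.
$$
Attach a general line at a general point of $x_0$. By Lemma \ref{lines}, $H^0(U(-1))=H^1(U)=0$ on the union. Since $H^1(x_0^*T_X)=0$ and the line is free, the union can be smoothed \cite[II.7]{Ko}. So $U=\cO^2\oplus\cO(-1)^3$ on the general member of the component $\cM$ of Lemma \ref{genus-two}.

The spaces $\bP H^0(U(1))$ over $\cM$ now give a component $\cY$ which is unirational over $\bQ$. As in Proposition \ref{raise-m}, its general member has squarefree $\delta(u)$.

\smallskip\noindent
2. {\it The bundle $\cP$.} The curve $C_u$ has genus 1. We have $0\to\cO\to\cV\to N\to0$, where $N$ is the normal bundle of $\sigma$ and $\deg N=\chi(\cP)=2$. Since $H^1(N)=0$, the section $\sigma$ follows every deformation of $u$. So the vectors $u$ occurring in $\cY$ depend on at least $\chi(u^*T_Q)=16$ parameters.

Suppose that $H^1(\cV)\neq0$. Then the sequence splits, and $R_u$ has a section of self-intersection $-2$. By Lemma \ref{sequence}, it corresponds to a section $x'$ of degree $-\frac12$ killed by $u$. We count the pairs $(u,x')$.

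The section $x'$ has a constant component $w\in W_{1/2}$, which is pure or zero, and a linear component in $W_{3/2}$. The pure spinors of the $3\times2$ summand $S_{1/2}$ are its rank one tensors. If those in $\bP(W_{1/2})=\bP^3$ contained a surface, it would be a plane or a quadric of the Segre threefold. In either case the annihilator of $W_{1/2}$ would contain a rank one tensor, contrary to Lemma \ref{smooth}. So $x'$ depends on at most $2+4-1=5$ parameters.

The bundle $x'^*U\subset V$ has degree 1. It has at most three positive summands, each equal to $\cO(1)$. Hence all its summands have degree at least $-2$, and $h^0(x'^*U(1))=11$. So $u$ depends on at most $5+10=15$ parameters, a contradiction.

Thus $H^1(\cP)=0$. Since $\cP$ has degree $-2$ and a nowhere vanishing section, $\cP=\cO^2\oplus\cO(-1)^2$.
\end{proof}

\begin{theorem}\label{thm:recursion}
For every $k\in\frac12\bZ$ with $k\geq\frac32$, there is a good component of type $(m,k)$ for some $m$.
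\end{theorem}
\begin{proof}
Start with a good component of type $(m,k)$ with $e=2$. Propositions \ref{raise-k} and \ref{raise-m} give good components of types
$$
(m,k+1),\quad(m,k+3),\quad(m+1,k+3),\quad(m+1,k+5),\quad(m+2,k+5)
$$
in turn, with $e=0,-4,1,-3,2$. So the process can be repeated. Proposition \ref{raise-k} also gives $(m,k+2)$ from $(m,k)$, and $(m+1,k+4)$ from $(m+1,k+3)$.

Starting at $(1,\frac32)$, where $e=2$, we reach every half-integer $k\geq\frac32$. Starting at $(0,0)$, where $e=0$, we reach every integer $k\geq2$.
\end{proof}

\section{Triality and two 3-torsion points}\label{sec:triality}

Until the last subsection we work over $\bC$. Let $G=(\bZ/3)^2\rtimes\bZ/2$, where $\bZ/2$ acts by inversion.

\subsection{The fixed group}
Let $\bG=\Spin_8$. We use the model \cite{LM}
$$
\mathfrak g=\mathfrak{sl}_2^{\oplus4}\oplus(\bC^2)^{\otimes4},
$$
which is symmetric in the four factors. Let $\tau$ be the automorphism permuting the last three factors cyclically. Let $\Gamma=A_4\subset\operatorname{PSL}_2$, and let $\nu:\Gamma\to\bZ/3$ be a surjection. Then $\Gamma$ acts on $\bG$ by
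$$
\gamma\longmapsto\operatorname{Ad}(\gamma,\gamma,\gamma,\gamma)\circ\tau^{\nu(\gamma)}.
$$
Let $\varepsilon=(-1,1,1,1)\in\bG$.

\begin{lemma}\label{fixed}
$\bG^\Gamma\cong G$, and $\varepsilon$ is one of its involutions.
\end{lemma}
\begin{proof}
On $\mathfrak g$, the involutions of $\Gamma$ have trace $-4$ and the elements of order 3 have trace $-2$. So $\mathfrak g^\Gamma=0$, and the algebra $\mathfrak t$ fixed by the Klein four-group has dimension 4. It is reductive and lies in $(\bC^2)^{\otimes4}$, so it is abelian. It is therefore the Lie algebra of a maximal torus $T$. An element of order 3 has no fixed vector in $\mathfrak t$, so $T^\Gamma=(\bZ/3)^2$. The element $\varepsilon$ is fixed by $\Gamma$ and inverts $T$.

The group $\bG^\Gamma$ normalizes $T$. Each involution of $\Gamma$ has a connected fixed group \cite{St2} of dimension 12 containing $T$. These three groups divide the roots into the three subsystems of type $A_1^4$. An element of $\bG^\Gamma$ acts on $\mathfrak t$ by sign changes in each of the three frames, and hence by $\pm1$.
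\end{proof}

\subsection{Covers and equivariant bundles}
Let $\Gamma$ act on $\bP^1_t\times\bP^1_z$ through the second factor. By a {\em bundle} we mean a $\bG$-torsor with a compatible action of $\Gamma$. The trivial bundle on $\bP^1_z$ is rigid, and its automorphism group is $G$. So a bundle on $\bP^1_t\times\bP^1_z$ defines a $G$-torsor over the open set of those $t$ where it is trivial.

\begin{lemma}\label{extend}
Every $G$-cover of $\bP^1_t$ with $n$ branch points, all of order 2, comes from a bundle on $\bP^1_t\times\bP^1_z$. This bundle can be chosen so that its small deformations define nearby covers with $n$ branch points.
\end{lemma}
\begin{proof}
Away from the branch points, twist the trivial bundle by the cover. Near a branch point $t=0$, take the extension
$$
0\to\cO(-1)\to\mathcal E_t\to\cO(1)\to0
$$
on $\bP^1_z$ whose class is $t$ times the Euler class. It is an equivariant torsor under the first factor $\SL_2\subset\bG$. For $t\neq0$ it is identified with the trivial bundle by rescaling the two ends by $t^{\pm1/2}$. So its monodromy is $\varepsilon$. All involutions of $G$ are conjugate, so we can glue in this model at each branch point.

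At $t=0$, the only summand of the adjoint bundle with nonzero $H^1$ is a single $\cO(-2)$. Hence the model is a versal deformation of its special fiber. After a small deformation there is therefore exactly one nontrivial fiber near each branch point, with the same monodromy.
\end{proof}

\subsection{Reduction to a Borel subgroup}

\begin{lemma}\label{countable}
There are countably many families of bundles on $\bP^1_t\times\bP^1_z$, each with an irreducible rational base, which together contain every bundle.
\end{lemma}
\begin{proof}
Over the field $\Bbbk=\bC(z)^\Gamma$, a bundle is a torsor on $\bP^1_\Bbbk$ under a form of $\bG$. Since $\Bbbk$ has cohomological dimension 1, this form is quasi-split and the torsor is trivial at a rational point \cite{St1}. A torsor on $\bP^1_\Bbbk$ which is trivial at a rational point is induced from $\cO(1)$ by a cocharacter \cite{RR,Gi}. So our torsor reduces to a Borel subgroup whose root line bundles have nonnegative degree.

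This Borel subgroup extends to an equivariant Borel subgroup scheme $\cB$ over $\bP^1_z$. We may use one $\cB$ for all bundles, since Borel subgroups over $\Bbbk$ are conjugate. The reduction extends to an equivariant $\cB$-torsor on a surface $Z$, obtained from $\bP^1_t\times\bP^1_z$ by successively blowing up $\Gamma$-orbits. We now let these data vary.

\smallskip\noindent
1. {\it The surface.} Stabilizers of points are cyclic. Let each center move in its component of the locus of points with the same stabilizer. This component is open in the surface, or in a line $z=\text{const}$, or in an exceptional curve. Otherwise it is the eigendirection of a specified character at an earlier center. By induction, $Z$ is a fiber of one of countably many smooth families of $\Gamma$-surfaces with rational base. We cover each base by affine open sets.

\smallskip\noindent
2. {\it The torus.} The group $\Gamma$ permutes the fundamental weights. So a torsor under the torus quotient of $\cB$ is a collection of line bundles, each equivariant under a subgroup of $\Gamma$. Each is a pullback from $\bP^1_t\times\bP^1_z$ twisted by an invariant exceptional divisor. There are countably many choices, and all extend over the family.

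\smallskip\noindent
3. {\it The unipotent radical.} Filter it by the height of roots. The twisted graded pieces are sums of line bundles of nonnegative degree on a general line $z=\text{const}$. By Serre duality they have $H^2=0$ on every surface of the family. So there is no obstruction to lifting a family of torsors by one step, and equivariant $H^1$ commutes with base change. Choose finitely many generators of this $H^1$ as a module over the functions on the base. They give a family, over the product of the base with an affine space, which contains all lifts of all members.

\smallskip
After finitely many steps we have the required $\cB$-torsors. The associated $\bG$-torsor descends to $\bP^1_t\times\bP^1_z$ when it is trivial on the exceptional curves. This is an open condition on the base.
\end{proof}

\begin{theorem}\label{thm:three}
Every component of the Hurwitz space of $G$-covers of $\bP^1$ with $n$ branch points, all of order 2, is unirational.
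\end{theorem}
\begin{proof}
Take a cover in the component, and place the bundle of Lemma \ref{extend} in a family of Lemma \ref{countable}. The base of this family has a rational map to the component, and the closure of the image contains the given cover. So the component is a countable union of closed unirational subvarieties. Since $\bC$ is uncountable, one of them is the whole component.
\end{proof}

\subsection{All genus unirationality}
Theorem \ref{thm:recursion} with $k=(g+1)/2$ gives a component $\cM$ which is unirational over $\bQ$. It dominates $\cH_g[5]$ by Proposition \ref{dominant}. Together with Theorem \ref{thm:three} for $n=2g+2$, this proves:

\begin{theorem}[All genus unirationality]\label{thm:main}
Let $g\geq 2$. Then $\cH_g[5]$ is unirational over $\bQ$, and every irreducible component of $\cH_g[3,3]$ is unirational over $\bC$.
\end{theorem}

A general $\bQ$-point of $\cM$ gives a curve $C$ and a line bundle $L$, both defined over $\bQ$. Hence, in every genus $g\geq2$, the hyperelliptic curves over $\bQ$ with a rational point of order 5 on the Jacobian are Zariski dense in the hyperelliptic locus.

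\end{document}
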